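\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\sgn}{sgn}

\title{Universal Welfare Laws in Two-sided Random Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

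\begin{document}
\maketitle

\begin{abstract}
We characterize the stable outcomes of large one-to-one matching markets in which the values of different pairs are independent. Each pair may have its own joint distribution of values, and outside options and imbalance are unrestricted. The only further assumption is that no matching fixed in advance is likely to contain a stable part of linear size.

First, we show that the outcomes are described by a deterministic mean-field system with one equation per agent. With high probability, every stable or approximately stable matching has the statistics of an approximate solution of this system. Conversely, every approximate solution is realized by an approximately stable matching.

Second, we show that the exponential welfare law, known for logit markets with bounded scores, is universal. Measure an agent's outcome by the expected number of blocking opportunities she would have if all values were redrawn. In every stable matching, this quantity has an approximately standard exponential distribution across the population. We also prove that the expected number of stable matchings is subexponential, as conjectured for bounded logit markets by Ashlagi, Braverman and Zhao.
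\end{abstract}

\section{Introduction}

Given the distribution of preferences in a large two-sided market, what do its stable matchings \citep{gale1962college} look like? One would like to predict who matches with whom, how welfare is distributed, and how much the answer depends on which stable matching is selected.

Precise answers are known for particular models. With uniformly random preferences, the average ranks of the two sides lie on a hyperbola \citep{pittel1992}. With bounded systematic utilities, extreme-value shocks and strong outside options, match frequencies converge to the fixed point of a contraction \citep{menzel2015}. For balanced logit markets with bounded scores, \citet{abz2023} show that in every stable matching the suitably scaled values on each side are approximately exponentially distributed.

These analyses rely on a special structure. The two members of a pair draw their shocks independently, all potential partners are comparable ex ante, and an agent's opportunities can be summarized by one number. This structure is lost when attraction is mutual, when geography matters, or when agents differ widely in quality.

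We answer the question without it. In our model each man--woman pair independently draws two values from a joint distribution of its own. We assume only that the market is \emph{thick}: a matching chosen before the values are drawn should not be stable on a constant fraction of the market. This holds in the bounded logit model, in logit models whose scores vary by factors as large as $e^{o(N)}$, in additive random utility models with any joint density of shocks, and in markets with short random lists. Here $N$ is the number of agents.

Let $S_v(x)$ stand for the probability that agent $v$ ends up with a value worse than $x$, where smaller values are better. If agents' outcomes were independent, the offers available to $v$ would be nearly Poisson, and we would have
\begin{equation}\label{eq:mf}
S_v(x)=\Pp(O_v>x)\,\exp\Big(-\sum_u \E\big[S_u(X_{uv});\,X_{vu}\le x\big]\Big).
\end{equation}
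Here $X_{vu}$ is the value of $u$ to $v$, and $O_v$ is the outside option of $v$. We prove that this system gives a complete first-order description of a thick market. All approximately stable matchings look like approximate solutions of \eqref{eq:mf}, and all approximate solutions occur. No uniqueness or contraction is assumed. Indeed, balanced markets can have a continuum of different stable outcomes.

We also find a welfare law that is the same in all thick markets. Define an agent's \emph{exposure} as the expected number of blocking opportunities she would have if everyone kept their current welfare level and all values were drawn again. In every stable matching, the empirical distribution of exposures is close to $\Exp(1)$. For bounded logit markets this recovers the law of values of \citet{abz2023}, and extends it from matchings with $N^{1/2-\Omega(1)}$ unstable agents to matchings with $o(N)$ of them. The same argument bounds the expected number of stable matchings by $e^{o(N)}$, which they left open for their model (see their Sections 4.1 and 6.3).

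\subsection{Literature}

The closest work is \citet{abz2023}. We follow their plan of a union bound based on the integral formula of \citet{knuth1976}, and we use their notion of approximate stability. For uniform preferences much finer results are available \citep{pittel1989,pittel1992,akl2017,kmq2021}. Fixed-point descriptions of match frequencies under extreme-value shocks are due to \citet{dagsvik2000}, \citet{menzel2015} and, for roommates, \citet{peski2017}.

Equations of the form \eqref{eq:mf} are not new. They are the analogue, for independent pairs and unit capacities, of the Poisson continuum model of \citet{arnosti2022}, which refines the model of \citet{al2016}. Arnosti develops the structure theory of his model, including existence and a rural hospital theorem. He supports its accuracy in finite markets with simulations and comparisons to solved cases. When both members of a pair have the same i.i.d.\ value, the stable matching is unique and has been analyzed through the Poisson weighted infinite tree \citep{hmp2020,ads2024}. Our contribution is to prove that the system describes all stable outcomes of general finite markets.

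Other results for heterogeneous preferences rely on a common ranking component \citep{lee2016,ss2021,wang2026}. In the worst case the number of stable matchings is simply exponential \citep{kow2018}; see \citet{kwy2026} for a recent bound.

Three of our tools adapt known ideas. Lemma~\ref{lem:entropy} is a continuous-time version of the entropy method for counting matchings \citep{radhakrishnan1997,ck2009}. Lemma~\ref{lem:pure} plays the role of the pinning and decomposition lemmas of \citet{montanari2008}, \citet{rt2012}, \citet{austin2020} and \citet{eldan2020}. Lemma~\ref{lem:compare} is an $L^1$ comparison in the style of \citet{kruzhkov1970}.

\subsection{Notations}

For a measure $\rho$ we write $|\rho|$ for its mass. For a signed measure, $\|\rho\|$ is its total variation norm. Inequalities between vectors hold in every coordinate. We write $a_+=\max(a,0)$ and $\log_+a=(\log a)_+$. Shannon entropy and mutual information are denoted by $\Ent(\cdot)$ and $I(\cdot\,;\cdot)$. Logarithms are natural, and all sets and functions are measurable.

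\section{Model}

\paragraph{Setup.} There is a set $V$ of $N$ agents, divided into men and women in any proportion. Let $\cP$ be the set of man--woman pairs. Each pair $e=uv$ is either unacceptable or has values $X_e=(X_{uv},X_{vu})\in(0,1)^2$. Let $f_e$ be the law of $X_e$ on the event that $e$ is acceptable. It may be any measure of mass at most one with atomless marginals.

Each agent $v$ has an outside option $O_v\in(0,1)$ with $\Pp(O_v>x)=e^{-H_v(x)}$, where $H_v$ is continuous and finite on $[0,1)$. All pairs and outside options are independent.\footnote{The unit interval is a normalization. Each agent's values may be transformed by an increasing map, and a pair whose value exceeds all possible outside options may be declared unacceptable. A market without outside options is obtained by placing $O_v$ above all pair values. Agent-level characteristics, including random coefficients, are handled by conditioning on them.}

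A \emph{link} is a pair or a singleton $\{v\}$. A singleton is always acceptable, its value is $O_v$, and we set $f_{\{v\}}=dH_v$. For $t\in[0,1)^V$ let
\[
F_e(t)=f_e(\{x:x<t_e\}),\qquad t_e=(t_v)_{v\in e}.
\]
For a family $\rho=(\rho_e)$ of measures indexed by links, the expressions $|\rho|$, $\|\rho\|$ and $\int\phi\,d\rho$ are summed over links. We write $[\rho_e]_v$ for the marginal of $\rho_e$ on the coordinate of $v$, and $[\rho]_v=\sum_{e\ni v}[\rho_e]_v$.

\paragraph{Stable outcomes.} An \emph{outcome} $\omega=(\mu,t)$ consists of a set $\mu$ of disjoint links and a vector $t$ of values. Agents covered by $\mu$ have $t_v\in(0,1)$. The others are \emph{absent} and have $t_v=0$. The outcome is \emph{stable among those present} if the links of $\mu$ are acceptable, $t$ records their realized values, and no acceptable link $e\notin\mu$ has realized values less than $t_e$. It is \emph{$\alpha$-stable} if, in addition, at most $\alpha N$ agents are absent.

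Let $\cS_\alpha$ be the random set of $\alpha$-stable outcomes. Thus $\cS_0$ is the set of stable matchings. An element of $\cS_\alpha$ is the stable part of an approximately stable matching in the sense of \citet{abz2023}.

\paragraph{Regularity assumption.} For a fixed set $\nu$ of disjoint pairs, let $Z_\nu$ be the largest size of a set of acceptable pairs of $\nu$ whose members, matched according to $\nu$, contain no blocking pair.

\begin{definition}[Thickness]
The \emph{predictability} of the market is $\delta=N^{-1}\max_\nu \E Z_\nu$. The market is \emph{$c$-thick} if $N\ge 1/c$ and $\delta\le c$. A sequence of markets is \emph{thick} if $N\to\infty$ and $\delta\to0$.
\end{definition}

Some such condition is needed. Without it the model contains every deterministic market. It also contains disjoint unions of uniform $2\times2$ markets, which have exponentially many stable matchings. The following criterion, proved in Appendix~\ref{app:thick}, says that it suffices for the agents on one side to have many rough substitutes.

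\begin{proposition}\label{prop:thick}
A sequence of markets with $N\to\infty$ is thick if the following two conditions hold.
\begin{enumerate}
\item[(i)] $\lim_{\theta\to0}\limsup_N\max_{e\in\cP}\Pp(e\text{ is acceptable and }F_e(X_e)<\theta)=0$.
\item[(ii)] For each $\theta>0$ there are $\theta'=\theta'_N\in(0,1]$ and a partition of the women into $o(\theta'N)$ groups such that, for every man $u$, all women $v,v'$ in the same group and all $x,y$, the inequality $F_{uv}(x,y)\ge\theta$ implies $F_{uv'}(x,y)\ge\theta'$.
\end{enumerate}
\end{proposition}

\begin{example}[Logit markets]
Let $X_{ij}\sim\Exp(a_{ij})$ and $X_{ji}\sim\Exp(b_{ji})$ independently, for man $i$ and woman $j$. Then $F_e(X_e)$ is a product of two independent uniform variables, so (i) holds. Suppose the women form $k$ groups such that, for each $i$, the scores $a_{ij}$ and $b_{ji}$ vary by at most a factor $C$ as $j$ ranges over a group. Then (ii) holds with $\theta'=\theta/C^2$, provided $kC^2=o(N)$. Nothing is assumed across groups or across men. The model of \citet{abz2023} has $k=1$ and $C=O(1)$. Public scores $a_{ij}=a_j$, $b_{ji}=b_i$ are covered whenever $\max a_j/\min a_j=e^{o(N)}$.
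\end{example}

\begin{example}[General random utility]
Let $X_{ij}=a(w_i,w_j)+\xi_{ij}$ and $X_{ji}=b(w_i,w_j)+\xi_{ji}$, where the characteristics $w_v$ lie in a compact metric space and $a,b$ are continuous. Let the vectors $(\xi_{ij},\xi_{ji})$ be i.i.d.\ with any density on $\R^2$. Then $F_e(X_e)$ is an almost surely positive variable with a fixed law, which gives (i). Uniform continuity gives (ii) with $\theta'=\theta/2$ and finitely many groups.
\end{example}

\begin{example}[Sparse markets]
If $\max_{e\in\cP}|f_e|\to0$, both conditions hold trivially, whatever the distributions are.
\end{example}

\paragraph{Mean-field equilibria.} A \emph{profile} $S$ assigns to each agent a continuous nonincreasing function $S_v:[0,1]\to[0,1]$ with $S_v(1)=0$. Put $S_e(x)=\prod_{v\in e}S_v(x_v)$ and $Sf=(S_ef_e)_e$. The profile predicts that link $e$ forms with values in $dx$ with probability $S_e(x)f_e(dx)$. It is consistent if these predictions add up to the distribution $-dS_v$ for each agent. Accordingly, define its \emph{defect} by
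\[
\dfc(S)=\sum_{v}\Big(1-S_v(0)+\big\|\,dS_v+[Sf]_v\big\|\Big).
\]
We call $S$ an \emph{$\eps$-equilibrium} if $\dfc(S)\le\eps N$, and an \emph{equilibrium} if $\dfc(S)=0$. Integrating $dS_v=-[Sf]_v$ shows that the equilibria are exactly the solutions of \eqref{eq:mf}, in which unacceptable pairs contribute zero.

\section{Main results}

A \emph{statistic} is a family $\phi=(\phi_e)$ of functions $\phi_e:(0,1)^e\to[-1,1]$. Its realized and predicted values are
\[
\phi(\omega)=\sum_{e\in\mu}\phi_e(t_e)\qquad\text{and}\qquad\phi(S)=\int\phi\,d(Sf).
\]
Examples include the number of matches between two given groups, the number of single agents in a group, and the number of men in a group whose values lie below given levels.

\begin{theorem}[Characterization of stable outcomes]\label{thm:char}
For every $\eps>0$ there is $c>0$ such that the following hold in every $c$-thick market, for every family $\cT$ of at most $e^{cN}$ statistics.
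\begin{enumerate}
\item[(a)] With probability at least $1-e^{-cN}$, for every $\omega\in\cS_c$ there is an $\eps$-equilibrium $S$ with $\max_{\phi\in\cT}|\phi(\omega)-\phi(S)|<\eps N$.
\item[(b)] For every $c$-equilibrium $S$, with probability at least $1-e^{-cN}$ there is $\omega\in\cS_\eps$ with $\max_{\phi\in\cT}|\phi(\omega)-\phi(S)|<\eps N$.
\end{enumerate}
\end{theorem}

The \emph{exposure} of agent $v$ in the outcome $\omega=(\mu,t)$ is
\[
\Lambda_v(\omega)=H_v(t_v)+\sum_{e\in\cP\setminus\mu,\ e\ni v}F_e(t).
\]
The sum is the expected number of blocking pairs containing $v$ when values are redrawn and $t$ is held fixed. The first term is the corresponding number of outside offers, if $O_v$ is viewed as the best point of a Poisson process with intensity $dH_v$.

\begin{theorem}[Universal exponential law]\label{thm:exp}
For every $\eps>0$ there is $c>0$ such that in every $c$-thick market, and for every set $U$ of agents, with probability at least $1-e^{-cN}$,
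\begin{equation}\label{eq:explaw}
\int_0^\infty\Big|\#\{v\in U:\Lambda_v(\omega)>s\}-|U|e^{-s}\Big|\,ds\le\eps N\qquad\text{for all }\omega\in\cS_c .
\end{equation}
Moreover, $\E|\cS_c|\le e^{\eps N}$.
\end{theorem}

\subsection{Discussion}

The constant $c$ depends on $\eps$ alone. Along a thick sequence, Theorem~\ref{thm:char} says that the limiting statistics of $o(1)$-stable outcomes are exactly those of $o(1)$-equilibria.

Part (b) cannot hold with exact stability. Adding one woman with $S_v\equiv0$ changes the defect by one. Yet in a balanced uniform market, her arrival eliminates all stable matchings except those very favorable to men \citep{akl2017}.

The left side of \eqref{eq:explaw} is $|U|$ times the Wasserstein distance to $\Exp(1)$, so it also controls the mean: $|\sum_{v\in U}\Lambda_v-|U||\le\eps N$. In a uniform $n\times n$ market with values $x_i$ and $y_j$, this reads $\sum_ix_i\sum_jy_j\approx n$. The general form of Pittel's law of hyperbola is therefore that \emph{average exposure equals one in every large group fixed in advance}.

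\subsection{Consequences for particular markets}

Some features of the outcome do not depend on the choice of stable matching.

\begin{corollary}\label{cor:det}
Every market has an equilibrium $S^*$. Along a thick sequence, if $\alpha\to0$, then
\[
N^{-1}\max_{\omega\in\cS_\alpha}|\phi(\omega)-\phi(S^*)|\overset{p}{\to}0
\]
for every sequence of statistics that vanish on pairs. If there is a fixed $\beta>0$ with $dH_v\ge\beta\sum_u[S^*_uf_{uv}]_v$ for all $v$, the same holds for every sequence of statistics.
\end{corollary}

So \eqref{eq:mf} always predicts the number of single agents in each group. It predicts every statistic when outside options compete with offers from the market. For example, the condition holds with $\beta=C^{-2}$ for logit scores at most $C$ and $O_v\sim\Exp(\sqrt N)$, which is the scaling of \citet{menzel2015}.

Next, call a sequence of $n\times n$ markets \emph{contiguous} if all pairs are acceptable with values in $(0,1)^2$, outside options are uniform on $(1,2)$, and there are a constant $C$ and bistochastic matrices $\mathbf M=(m_{ij})$ such that
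\[
C^{-1}\le\frac{F_{ij}(x,y)}{xy}\le C\quad\text{on }(0,1]^2,\qquad \frac{F_{ij}(x,y)}{xy}-nm_{ij}\to0\quad\text{as }(x,y)\to0,
\]
uniformly in $i,j,n$. The logit markets of \citet{abz2023}, in their balanced form, are contiguous after the change of scale $x\mapsto1-e^{-x}$. Write $x_i=\min(t_i,1)$ for men and $y_j=\min(t_j,1)$ for women.

\begin{corollary}\label{cor:contig}
In a contiguous sequence, let $\alpha\to0$. Then, in probability and uniformly over $\cS_\alpha$, we have $\|\mathbf x\|_1\|\mathbf y\|_1/n\to1$, and the empirical distribution of $(\|\mathbf y\|_1x_i)_{i}$ converges to $\Exp(1)$.
\end{corollary}

This includes every sublinear imbalance, since missing agents can be treated as absent. The proof is in Appendix~\ref{app:contig}.

\section{Intuition and Proof Ideas}

\subsection{Intuition}

Consider outcomes in which link $e$ forms with values in $dx$ with probability $p_e(dx)$, and let $S$ be the resulting profile. Suppose that the values of different agents are nearly independent and that no pair is likely to form. The expected number of such stable outcomes is a product of three factors: the number of ways to choose the matching, the likelihood of its values, and the probability that nothing blocks. The logarithm of this product turns out to be about
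\[
-\Big(\int\log\frac{dp}{d(Sf)}\,dp-|p|+|Sf|\Big).
\]
The expression in parentheses is a relative entropy. It is nonnegative, which explains why there are few stable matchings. It vanishes only when $p=Sf$, which is the equilibrium condition.

\subsection{Proof sketch}

Let $B$ be a set of outcomes that is not exponentially unlikely to contain a stable one. We find a subset $A$ of $B$, of almost the same weight, on which agents' values are nearly pairwise independent. The calculation above then shows that typical elements of $A$ obey our laws. Hence $B$ cannot be the set of outcomes that violate them.

The main difficulty is that values have no common scale. Conditioning may narrow an agent's distribution and reveal new correlations at a finer resolution, so no discretization can be fixed in advance. We instead choose $A$ to maximize its log-weight plus a small convex function of a scale-free entropy $J$ (Lemma~\ref{lem:pure}). This gives a degree of independence that deteriorates polynomially as $J/N$ becomes negative. On the other hand, the expected number of blocking pairs would then grow exponentially. Comparing the two rates bounds $J/N$ (Lemma~\ref{lem:tail}).

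For the converse we give agents additional, rarely used outside options, designed from the target equilibrium. These make it essentially the only equilibrium, so part (a) applies. We then delete the agents who use the new options.

\section{Preliminaries}

\subsection{The intensity of stable outcomes}

For a set $A$ of outcomes, let $\kappa(A)$ be the expected number of its elements that are stable among those present. This is a finite measure, because a realization has at most one such outcome for each $\mu$. Let $\lambda$ be the measure on outcomes that, for each $\mu$, distributes $t$ according to $\bigotimes_{e\in\mu}f_e$. Independence gives Knuth's formula in the form
\begin{equation}\label{eq:knuth}
\frac{d\kappa}{d\lambda}=\prod_ve^{-H_v(t_v)}\prod_{e\in\cP\setminus\mu}(1-F_e(t))\le e^{-T},\qquad T:=\sum_vH_v(t_v)+\sum_{e\in\cP\setminus\mu}F_e(t).
\end{equation}

When $\kappa(A)>0$, let $Q=\kappa(\,\cdot\cap A)/\kappa(A)$ and define
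\[
p_e(dx)=Q(e\in\mu,\ t_e\in dx),\quad q_e=|p_e|,\quad z_v=Q(v\text{ is absent}),\quad S_v(x)=Q(t_v>x).
\]
The density $h_e=dp_e/df_e$ exists and is bounded. So $S$ is a profile, with $-dS_v=[p]_v$ and $S_v(0)=1-z_v$. The map $S_v$ sends $[p]_v$ to Lebesgue measure on $[0,S_v(0)]$. Consequently
\begin{equation}\label{eq:unif}
\sum_ep_e\Big(\min_{v\in e}S_v(x_v)\le s\Big)\le sN\quad(0\le s\le1),\qquad\sum_e\int\log S_e\,dp_e\ge-N .
\end{equation}
Finally, put
\[
J(A)=\int\log h\,dp+\sum_vz_v\log z_v .
\]

Both $\E_QT$ and $J(A)$ are finite. For the first, note that $H_v(t_v)\le H_v(O_v)\sim\Exp(1)$ in a stable outcome. For the second, use $\log_+(1/h_e)\le1/h_e$ for pairs and $\log_+(1/h_e)\le H_v+e^{-H_v}/h_e$ for $e=\{v\}$.

\subsection{An entropy bound}

\begin{lemma}\label{lem:entropy}
If $\kappa(A)>0$, then
\[
\log\kappa(A)+J(A)+\E_QT+\sum_{e\in\cP}\big(q_e-q_e^{3/2}\big)\le0 .
\]
In particular, $\log\kappa(A)+J(A)+\E_QT\le0$.
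\end{lemma}

\begin{proof}
In this proof, regard an absent agent as a singleton with value $0$. That is, add to $f_{\{v\}}$ a unit atom at $0$, and to $p_{\{v\}}$ an atom of mass $z_v$. Then $\mu$ covers $V$ and $J(A)=\int\log h\,dp$.

Sample $\omega$ from $Q$ and give the links $e\in\mu$ independent uniform labels $r_e\in(0,1)$. Each agent inherits the label of her link. Call an arbitrary link \emph{free at time $r$} if all its members have labels below $r$. This has probability $\pi_e(r)=r$ for a singleton and $\pi_e(r)=q_er+(1-q_e)r^2$ for a pair.

Now consider the following random greedy process. Time $r$ decreases from $1$ to $0$. Each link $e$ whose members are all uncovered is added, with values in $dx$ and label $r$, at rate $p_e(dx)/\pi_e(r)$. On labelled outcomes that cover $V$, the law of its output has density
\[
G=\prod_{e\in\mu}\frac{h_e(t_e)}{\pi_e(r_e)}\cdot\exp\Big(-\sum_eq_e\int_0^1\frac{\mathbf 1\{e\text{ is free at }r\}}{\pi_e(r)}\,dr\Big)
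\]
with respect to $\lambda$ times Lebesgue measure on the labels. So $G$ integrates to at most one, and \eqref{eq:knuth} gives $\E[\kappa(A)Ge^{T}]\le1$ under the labelled version of $Q$. By Jensen's inequality, $\log\kappa(A)+\E\log G+\E_QT\le0$. Moreover,
\[
\E\log G=J(A)+\sum_eq_e\Big(-\int_0^1\log\pi_e(r)\,dr-1\Big).
\]
The last bracket is zero for a singleton. For a pair with $q=q_e$ it equals
\[
-\int_0^1\log\big(q+(1-q)r\big)\,dr=1-\frac{q\log(1/q)}{1-q}\ge1-\sqrt q,
\]
where the cases $q\in\{0,1\}$ are understood by continuity.
\end{proof}

\section{Regularity of stable outcomes}\label{sec:reg}

Throughout this section we fix $\gamma\in(0,1/4]$, set $\eta=\sqrt{\gamma\log(1/\gamma)}$, and assume $N\ge1/\gamma$. We also fix a set $B$ of outcomes such that
\begin{equation}\label{eq:B}
\text{every outcome in $B$ has at most $\gamma N$ absent agents, and }\kappa(B)\ge e^{-\gamma N}.
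\end{equation}
Constants in $O(\cdot)$ are absolute, and those in $O_\gamma(\cdot)$ depend only on $\gamma$. The notation $o(\cdot)$ refers to $N\to\infty$ and $\delta\to0$ with $\gamma$ fixed, uniformly over markets and over $B$.

For every $A\subseteq B$ we have $\sum_vz_v\le\gamma N$, and hence $\sum_vz_v\log z_v\ge-\eta^2N$ by convexity.

\subsection{Conditioning to near independence}

Let $\omega_v$ record the link of $v$ and its values, or the fact that $v$ is absent. For any two agents, on the same side or not, let
\[
\chi_{uv}=\sup_{x,y\in[0,1]}\big|Q(t_u>x,\ t_v>y)-S_u(x)S_v(y)\big| .
\]
Let $\mathcal G_\theta$ be the graph joining distinct agents with $\chi_{uv}>\theta$.

\begin{lemma}\label{lem:pure}
There is $A\subseteq B$ with $\log\kappa(A)\ge\log\kappa(B)-3\gamma N$ that has the following properties. Put $D=(-J(A)/N)_+$ and $\tau=\gamma/(1+D)^2$. Under $Q$, every finite-valued function $Y$ of the outcome satisfies
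\begin{equation}\label{eq:info}
\sum_vI(Y;\omega_v)\le\frac{2(\Ent(Y)+1)}{\tau}.
\end{equation}
For each $\theta\in(0,1]$, the graph $\mathcal G_\theta$ has maximum degree at most $54/(\tau\theta^3)$.
\end{lemma}

\begin{proof}
Let $\Phi(j)=1/(1-j)$ for $j\le0$ and $\Phi(j)=1+j$ for $j\ge0$. This function is positive, convex and differentiable. For $A\subseteq B$ with $\kappa(A)>0$, define
\[
\Psi(A)=\log\kappa(A)+\gamma N\,\Phi(J(A)/N).
\]
Write $\ell=\log\kappa(A)$. Lemma~\ref{lem:entropy} gives $J(A)\le-\ell$, so $\Psi(A)\le\ell+\gamma N+\gamma(-\ell)_+$. Thus $\Psi$ is bounded above. Choose $A$ within $1$ of its supremum. Since $\Psi(B)\ge\log\kappa(B)$ and $\gamma N\ge1$,
\[
\ell+\gamma(-\ell)_+\ge\log\kappa(B)-2\gamma N\ge-3\gamma N.
\]
This gives first $\ell\ge-4\gamma N$ and then $\ell\ge\log\kappa(B)-3\gamma N$.

Let $Y$ divide $A$ into sets $A_k$ of probabilities $w_k>0$. We have $\sum_kw_k\Psi(A_k)\le\Psi(A)+1$ and $\log\kappa(A_k)=\ell+\log w_k$. Since $\Phi$ is convex and $\gamma\Phi'(J(A)/N)=\tau$,
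\[
\tau\Big(\sum_kw_kJ(A_k)-J(A)\Big)\le\Ent(Y)+1 .
\]
Regard absent agents as singletons, as before, and let $p^k$ be the link measures of $A_k$. The difference in parentheses is $\sum_eI_e$, where $I_e=\sum_kw_k\int\log(dp^k_e/dp_e)\,dp_e^k\ge0$. Also $I(Y;\omega_v)=\sum_{e\ni v}I_e$. Each link has at most two members, so \eqref{eq:info} follows.

For the last claim fix $u$ and let $m=\lceil2/\theta\rceil\le3/\theta$. Since $S_u$ is continuous, we can let $Y$ record whether $u$ is absent and, if not, which of $m$ consecutive intervals of probability at most $1/m$ contains $t_u$. Each event $\{t_u>x\}$ differs from a $Y$-measurable subset of it by probability at most $1/m$. So if $\chi_{uv}>\theta$, some $Y$-event and some $\omega_v$-event have covariance exceeding $1/m$ in absolute value. Pinsker's inequality then gives $I(Y;\omega_v)>2/m^2$. By \eqref{eq:info}, the number of such $v$ is at most $m^2(\log(m+1)+1)/\tau\le2m^3/\tau$.
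\end{proof}

From now on $A$ is this set, and $Q,p,q,h,z,S,\chi$ refer to it. Lemma~\ref{lem:entropy} gives
\begin{equation}\label{eq:totalF}
\sum_e\int Q(t_e>x)\,f_e(dx)=\E_Q\sum_eF_e(t)\le\E_QT+\frac N2\le(D+2)N\le\frac N\tau .
\end{equation}
We next show that $\tau$ is bounded below in terms of $\gamma$ alone.

\begin{lemma}\label{lem:tail}
We have $1/\tau=O(\gamma^{-2})$ and $\int|\log h|\,dp=O_\gamma(N)$. The integral of $\log_+(1/h)$ with respect to $p$, over any set of $p$-mass at most $\gamma N$, is $O(\eta^2N)$.
\end{lemma}

\begin{proof}
For $L\ge1$, let $\sigma N$ be the $p$-mass of $\{h\le1/L\}$, and suppose $\sigma>0$. Note that $\sigma\le1$. Let $g$ be $L$ times the restriction of $p$ to this set. Then $g\le f$ and $|g|=L\sigma N$. By \eqref{eq:unif} with $s=\sigma/2$, at least half of the mass of $g$ lies where $S_e\ge\sigma^2/4$. Hence $|Sg|\ge L\sigma^3N/8$.

For singletons, $Q(t_e>x)=S_e(x)$. For pairs outside $\mathcal G_\theta$ the two differ by at most $\theta$. There are at most $27N/(\tau\theta^3)$ pairs in $\mathcal G_\theta$, and each has $|g_e|\le|f_e|\le1$. So \eqref{eq:totalF} gives
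\[
\frac1\tau\ge\frac{L\sigma^3}8-\theta L\sigma-\frac{27}{\tau\theta^3}.
\]
Taking $\theta=\sigma^2/16$ yields $\sigma=O((\tau L)^{-1/9})$. Therefore, for $s\in(0,1]$, the integral of $\log_+(1/h)$ over a set of $p$-mass at most $sN$ is at most
\begin{equation}\label{eq:ui}
N\int_1^\infty\min\big\{s,O((\tau L)^{-1/9})\big\}\frac{dL}L=O\Big(sN\Big(1+\log\frac1{\tau s}\Big)\Big).
\end{equation}
With $s=1$ this shows $D=O(\log(1/\gamma)+\log(1+D))$. Hence $D=O(\log(1/\gamma))$ and $1/\tau=O(\gamma^{-2})$. The second claim now follows from \eqref{eq:ui} and $J(A)\le-\log\kappa(A)\le N$. The third is \eqref{eq:ui} with $s=\gamma$.
\end{proof}

\subsection{Consequences of thickness}

Let $K_e=\{x:S_v(x_v)>\gamma\text{ for all }v\in e\}$. Let $f^\circ$ and $p^\circ$ be the restrictions of $f$ and $p$ to these sets. By \eqref{eq:unif}, $|p-p^\circ|\le\gamma N$. The next lemma is the only place where predictability enters.

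\begin{lemma}\label{lem:diffuse}
We have $|f^\circ|=O_\gamma(N)$. For each fixed $d$, every set of pairs of maximum degree at most $d$ has $f^\circ$-mass $o(N)$. Moreover,
\begin{equation}\label{eq:diffuse}
\sum_{e\in\cP}(q_e+\chi_e)|f_e^\circ|=o(N)\qquad\text{and}\qquad\sum_{e\in\cP}q_e^{3/2}\le\gamma N+o(N).
\end{equation}
\end{lemma}

\begin{proof}
If the link $e$ is not in $\mathcal G_{\gamma^2/2}$, then $Q(t_e>x)\ge\gamma^2/2$ on $K_e$. That graph has $O_\gamma(N)$ edges. So \eqref{eq:totalF} gives $|f^\circ|=O_\gamma(N)$.

Fix a set $\nu$ of disjoint pairs and $s\in(0,1]$. Draw a realization of the market, and let $\Gamma$ be the set of acceptable pairs with $X_e\in K_e$. Select each pair of $\nu\cap\Gamma$ independently with probability $s$. Because each $S_v$ is nonincreasing, any blocking pair among the members of selected pairs belongs to $\Gamma\setminus\nu$. For each pair of $\Gamma\setminus\nu$ that joins two selected pairs, discard one of the two. What remains has no blocking pair, and the expected number discarded is at most $s^2|f^\circ|$. Therefore
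\[
\delta N\ge s\sum_{e\in\nu}|f_e^\circ|-s^2|f^\circ| .
\]
Since $s$ is arbitrary, $\sum_{e\in\nu}|f^\circ_e|=o(N)$. A graph of maximum degree $d$ is a union of at most $2d$ matchings, so its $f^\circ$-mass is $o(N)$. Its $p^\circ$-mass is also $o(N)$, because for every fixed $L>1$ it is at most $L\cdot o(N)+\int|\log h|\,dp/\log L$.

For fixed $\theta$, the pairs with $q_e>\theta$ form a graph of degree at most $1/\theta$, and $\mathcal G_\theta$ has bounded degree too. Hence the two sums in \eqref{eq:diffuse} are at most $2\theta|f^\circ|+o(N)$ and $\sqrt\theta N+\gamma N+o(N)$, respectively. Now let $\theta\to0$.
\end{proof}

\subsection{The key estimate}

For a family $0\le g\le f$, let $T^g$ be defined like $T$, with $g_e(\{x<t_e\})$ in place of $F_e(t)$ for every link. Thus $T^f=T$, and $T^g$ is additive in $g$. For a pair $e$ we have $|Q(t_e>x,\ e\notin\mu)-S_e(x)|\le q_e+\chi_e$. So \eqref{eq:diffuse} gives
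\begin{equation}\label{eq:Tg}
\E_QT^g=|Sg|+o(N)\qquad\text{whenever }0\le g\le f^\circ .
\end{equation}

\begin{proposition}\label{prop:key}
If $1/N$ and $\delta$ are small enough in terms of $\gamma$, then each of
\[
\log\kappa(B),\qquad\|p-Sf^\circ\|,\qquad\E_QT^{f-f^\circ}
\]
is at most $O(\eta N)$.
\end{proposition}

\begin{proof}
Write $\rho=Sf^\circ$. On $K_e$ we have $h_e=S_e\,dp_e^\circ/d\rho_e$. Using \eqref{eq:unif} on these sets and Lemma~\ref{lem:tail} outside them, we get
\[
J(A)\ge\int\log\frac{dp^\circ}{d\rho}\,dp^\circ-N-O(\eta^2N).
\]
By \eqref{eq:Tg}, $\E_QT=|\rho|+\E_QT^{f-f^\circ}+o(N)$. Counting agents gives $N=\sum_vz_v+|p|+\sum_{e\in\cP}q_e$, so by \eqref{eq:diffuse},
\[
\sum_{e\in\cP}(q_e-q_e^{3/2})\ge N-|p^\circ|-3\gamma N-o(N).
\]
Substituting these three estimates into Lemma~\ref{lem:entropy} yields
\[
\log\kappa(A)+\Big(\int\log\frac{dp^\circ}{d\rho}\,dp^\circ-|p^\circ|+|\rho|\Big)+\E_QT^{f-f^\circ}\le O(\eta^2N).
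\]
The first term is at least $\log\kappa(B)-3\gamma N\ge-4\gamma N$, and the other two are nonnegative. So each is at most $O(\eta^2N)$. Finally, $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ and $|a-b|\le2\sqrt a\,|\sqrt a-\sqrt b|+(\sqrt a-\sqrt b)^2$. Since $|p^\circ|\le N$, the Cauchy--Schwarz inequality gives $\|p^\circ-\rho\|=O(\eta N)$.
\end{proof}

\section{Empirical distribution of outcomes}

Both proofs in this section have the same form. Given $\eps$, we choose $\gamma$ small in terms of $\eps$, and then $c\le\gamma$ small in terms of $\gamma$ and $\eps$. We let $B$ be the set of outcomes with at most $\gamma N$ absent agents that violate the conclusion. If $\cS_c$ meets $B$ with probability more than $e^{-cN}$, then \eqref{eq:B} holds and Section~\ref{sec:reg} applies. We reach a contradiction by finding an outcome in $A\subseteq B$ that satisfies the conclusion.

\subsection{Stable outcomes are close to equilibria}

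\begin{proof}[Proof of Theorem~\ref{thm:char}(a)]
The set $B$ is measurable, because the conclusion asks that $(\phi(\omega))_{\phi\in\cT}$ lie in a fixed open set.

Let $\tilde S_v=(S_v-\gamma)_+$. Then $\tilde Sf\le Sf^\circ$. Where $S_v(x_v)>\sqrt\gamma$ for all $v\in e$, we have $\tilde S_e\ge(1-2\sqrt\gamma)S_e$. The remaining region has $p$-mass at most $\sqrt\gamma N$, and hence $Sf^\circ$-mass $O(\eta N)$ by Proposition~\ref{prop:key}. It follows that
\begin{equation}\label{eq:ptilde}
\|p-\tilde Sf\|=O(\eta N).
\end{equation}
We also have $dS_v+[p]_v=0$, $\|dS_v-d\tilde S_v\|\le\gamma$ and $1-\tilde S_v(0)\le z_v+\gamma$. So $\dfc(\tilde S)=O(\eta N)$, and $\tilde S$ is an $\eps$-equilibrium.

Let $Y$ record a statistic $\phi\in\cT$ that maximizes $|\phi(\omega)-\int\phi\,dp|$, together with the sign of the difference. Let $p^Y$ be the link measures conditional on $Y$. By Pinsker's inequality, the Cauchy--Schwarz inequality and \eqref{eq:info},
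\[
\E_Q\max_{\phi\in\cT}\Big|\phi(\omega)-\int\phi\,dp\Big|\le\E_Q\|p^Y-p\|\le\sum_v\sqrt{2I(Y;\omega_v)}\le\sqrt{\frac{4N(cN+2)}{\tau}}.
\]
Since $N\ge1/c$, this is $O(\sqrt c\,N/\gamma)$, which is less than $\eps N/2$ for small $c$. By \eqref{eq:ptilde}, some $\omega\in A$ satisfies $\max_{\phi\in\cT}|\phi(\omega)-\phi(\tilde S)|<\eps N$. This contradicts $A\subseteq B$.
\end{proof}

\subsection{Empirical distribution of exposures}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For the bound on $\E|\cS_c|$, let $B$ be the set of all outcomes with at most $\gamma N$ absent agents. Either $\kappa(B)<e^{-\gamma N}$, or Proposition~\ref{prop:key} gives $\kappa(B)\le e^{O(\eta N)}$.

Now let $B$ be the set of such outcomes that violate the inequality in \eqref{eq:explaw}. We compare $\Lambda_v$ with
\[
\xi_v=\int_0^{t_v}\frac{-dS_v}{S_v}.
\]
This is a nondecreasing function of $t_v$, and $Q(\xi_v>s)=(1-z_v)e^{-s}$ for $s\ge0$.

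\emph{Step 1: truncation.} Define $g\le f^\circ$ by $Sg=\min(p,Sf^\circ)$. By Proposition~\ref{prop:key} and \eqref{eq:Tg}, both $\|p-Sg\|$ and $\E_QT^{f-g}$ are $O(\eta N)$. Since $g\le\gamma^{-2}p$, we have $\sum_{e\ni v}|g_e|\le\gamma^{-2}$. Let
\[
\hat L_v(x)=\sum_{e\ni v}g_e\big(\{y:y_v<x,\ y_u<t_u\text{ for }u\in e\setminus\{v\}\}\big).
\]
Then $\sum_v|\Lambda_v-\hat L_v(t_v)|\le2T^{f-g}+2\sum_{e\in\mu\cap\cP}|f^\circ_e|$. By \eqref{eq:diffuse}, this has expectation $O(\eta N)$.

\emph{Step 2: concentration.} The function
\[
L_v(x)=\E_Q\hat L_v(x)=\int_0^x\frac{d[Sg]_v}{S_v}
\]
is continuous, nondecreasing and at most $1/\gamma$. For each fixed $\theta$, Lemma~\ref{lem:pure} gives
\[
\Var_Q\hat L_v(x)\le\sum_{u,u'}|g_{uv}||g_{u'v}|\chi_{uu'}\le\theta\gamma^{-4}+\Big(1+\frac{54}{\tau\theta^3}\Big)\gamma^{-2}\max_u|g_{uv}| .
\]
For fixed $\theta'>0$, the pairs with $|g_e|>\theta'$ form a graph of bounded degree. So Lemma~\ref{lem:diffuse} implies $\sum_v\max_u|g_{uv}|=o(N)$, and hence $\sum_v\sup_x\Var_Q\hat L_v(x)=o(N)$.

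Divide $[0,1]$ into $k$ intervals on each of which $L_v$ increases by at most $1/(\gamma k)$. By monotonicity,
\[
\E_Q\sup_x|\hat L_v(x)-L_v(x)|\le\frac1{\gamma k}+(k+1)\sup_x\big(\Var_Q\hat L_v(x)\big)^{1/2}.
\]
As $k$ is arbitrary, $\E_Q\sum_v|\hat L_v(t_v)-L_v(t_v)|=o(N)$.

\emph{Step 3: identification.} Since $[Sg]_v\le[p]_v=-dS_v$, we have $\xi_v\ge L_v(t_v)$. By Fubini's theorem, $\E_Q(\xi_v-L_v(t_v))=|[p-Sg]_v|$. Combining this with Steps 1 and 2 gives
\begin{equation}\label{eq:Lxi}
\E_Q\sum_v|\Lambda_v-\xi_v|=O(\eta N).
\end{equation}
Let $n(s)=\#\{v\in U:\xi_v>s\}$. Its variance is at most $\sum_{u,v}\chi_{uv}$, which is $o(N^2)$ by Lemma~\ref{lem:pure}. So $\E_Q|n(s)-\E_Qn(s)|\le\min\{o(N),2Ne^{-s}\}$, uniformly in $s$. Also $|\E_Qn(s)-|U|e^{-s}|\le\gamma Ne^{-s}$. Therefore
\[
\E_Q\int_0^\infty\big|n(s)-|U|e^{-s}\big|\,ds\le\gamma N+o(N).
\]
Replacing $\xi_v$ by $\Lambda_v$ changes the integral by at most $\sum_v|\Lambda_v-\xi_v|$. By \eqref{eq:Lxi}, the left side of \eqref{eq:explaw} has $Q$-expectation $O(\eta N)$, which is less than $\eps N$. This contradicts $A\subseteq B$.
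\end{proof}

\section{Realizing equilibria}

\subsection{A comparison lemma}

\begin{lemma}\label{lem:compare}
Let $S$ and $S'$ be profiles in the same market, and let $E=\dfc(S)+\dfc(S')$. Then $\sum_v\int|S_v-S'_v|\,dH_v\le E$. If $\beta\in(0,1]$ and $dH_v\ge\beta\sum_u[S_uf_{uv}]_v$ for all $v$, then $\|Sf-S'f\|\le2E/\beta$.
\end{lemma}

\begin{proof}
Assume $E<\infty$. Let $\Delta_v=S_v-S'_v$ and $s_v=\sgn\Delta_v$. The function $\Delta_v$ is continuous, has bounded variation and vanishes at $1$. Hence
\[
-\int s_v\,d\Delta_v=|\Delta_v(0)|\le(1-S_v(0))+(1-S'_v(0)).
\]
By the definition of the defect, $\sum_v\int s_v\,d[Sf-S'f]_v\le E$. Grouping the terms by links gives $E_1+E_2\le E$, where
\[
E_1=\sum_v\int|\Delta_v|\,dH_v,\qquad E_2=\sum_{uv\in\cP}\int(s_u+s_v)(S_uS_v-S'_uS'_v)\,df_{uv}.
\]
If $s_u+s_v>0$, then $\Delta_u,\Delta_v\ge0$. If $s_u+s_v<0$, then $\Delta_u,\Delta_v\le0$. So the integrand of $E_2$ is nonnegative, which proves the first claim.

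For the second, the region where $\Delta_u$ and $\Delta_v$ are both negative contributes at most $E_2$ to $\|Sf-S'f\|$. Elsewhere one member, say $u$, has $S'_u\le S_u$, and then
\[
|S_uS_v-S'_uS'_v|\le|\Delta_u|S_v+S'_u|\Delta_v|\le|\Delta_u|S_v+S_u|\Delta_v| .
\]
By hypothesis, this region contributes at most $E_1/\beta$. Singletons contribute $E_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
Start with $S_v\equiv1$ for women, and use \eqref{eq:mf} to update men and women alternately. Each update reverses order, so the women's functions decrease and the men's increase. By dominated convergence the limits solve \eqref{eq:mf}, and the equation shows that they form a profile. The other claims follow from Theorem~\ref{thm:char}(a) and Lemma~\ref{lem:compare}, applied to $S^*$ and the $\eps$-equilibrium provided by the theorem.
\end{proof}

\subsection{Every equilibrium occurs}

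\begin{proof}[Proof of Theorem~\ref{thm:char}(b)]
Assume $\eps<1$, and set $\beta=\eps/20$ and $\eps'=\beta\eps/40$. Let $S$ be a $c$-equilibrium with $c\le\eps'$. Note that $|Sf|\le\sum_v|[Sf]_v|\le N+\dfc(S)\le2N$. Relabel values by $x\mapsto(1+x)/2$. Then all $f_e$ are supported above $1/2$, and we extend each $S_v$ as a constant on $[0,1/2]$.

\emph{An auxiliary market.} Give each agent an independent additional outside option $O'_v\in(0,1)\cup\{\infty\}$ with $\Pp(O'_v>x)=e^{-R_v(x)}$. On $[0,1/2]$, let $R_v$ increase linearly from $0$ to $-\log(1-\beta)$. On $(1/2,1)$, let
\[
dR_v=\beta\sum_u[S_uf_{uv}]_v .
\]
The auxiliary market has the same pairs and the outside options $\min(O_v,O'_v)$. Its link measures $f'$ agree with $f$ on pairs and equal $dH_v+dR_v$ on singletons. It has the same predictability as the original market.

Let $\hat S_v(x)=S_v(x)\exp(-R_v(\min(x,1/2)))$. On $[0,1/2]$ we have $d\hat S_v+[\hat Sf']_v=0$. On $(1/2,1)$ we have $\hat S_v=(1-\beta)S_v$, and
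\begin{align*}
d\hat S_v+[\hat Sf']_v&=(1-\beta)\Big(dS_v+S_v\,dH_v+\big(\beta+(1-\beta)\big)\sum_u[S_uS_vf_{uv}]_v\Big)\\
&=(1-\beta)\big(dS_v+[Sf]_v\big).
\end{align*}
So $\hat S$ is a $c$-equilibrium of the auxiliary market. It satisfies the hypothesis of Lemma~\ref{lem:compare} there, since $\hat S\le S$. Hence every $\eps'$-equilibrium $S'$ of that market has
\begin{equation}\label{eq:pinned}
\|\hat Sf'-S'f'\|\le4\eps'N/\beta=\eps N/10.
\end{equation}

\emph{Back to the original market.} Let $\omega'$ be the man-optimal stable matching of the auxiliary market. Obtain $\omega$ by declaring absent each single agent with $O'_v<O_v$. Then $\omega$ is stable among those present in the original market.

Let $\psi_v=dH_v/d(H_v+R_v)$. Conditional on the realization of the auxiliary market, the events $\{O_v<O'_v\}$ are independent, with probabilities $\psi_v(\min(O_v,O'_v))$. For $\phi\in\cT$, let $\phi'$ equal $\phi$ on pairs and $\psi_v\phi_{\{v\}}$ on singletons. Let $\phi^0$ vanish on pairs and equal $1-\psi_v$ on singletons. The conditional means of $\phi(\omega)$ and of the number of absent agents are $\phi'(\omega')$ and $\phi^0(\omega')$. By Hoeffding's inequality, all these quantities are within $\eps N/10$ of their conditional means, except with probability $2(|\cT|+1)e^{-\eps^2N/200}$.

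Apply part (a) to the auxiliary market, with accuracy $\eps'$ and the statistics $\phi'$ and $\phi^0$. By \eqref{eq:pinned}, their values at $\omega'$ are within $\eps N/5$ of their values at $\hat S$. Finally,
\[
|\phi'(\hat S)-\phi(S)|\le\|\hat Sf-Sf\|\le2\beta|Sf|\le4\beta N,\qquad\phi^0(\hat S)=\sum_v\int\hat S_v\,dR_v\le3\beta N.
\]
Adding the errors shows that $\omega\in\cS_\eps$ and that $|\phi(\omega)-\phi(S)|\le\eps N/2$ for all $\phi\in\cT$. If $c$ is small enough in terms of $\eps$, the total failure probability is at most $e^{-cN}$.
\end{proof}

\section{Conclusion}

In a thick one-to-one market with independent pairs, one deterministic system determines which outcomes are compatible with approximate stability. Across all these markets and outcomes, exposure is exponentially distributed with mean one.

The description is accurate up to $o(N)$ agents. It therefore does not identify which equilibria survive exact stability, a question that can turn on a single agent. We have also treated values rather than ranks, and only unit capacities. For larger capacities, the model of \citet{arnosti2022} suggests that Gamma distributions should replace the exponential.

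\begin{thebibliography}{99}

\bibitem[Ahlberg et~al.(2024)]{ads2024}
D.~Ahlberg, M.~Deijfen, and M.~Sfragara. Mean field stable matchings. arXiv:2406.04911, 2024.

\bibitem[Arnosti(2022)]{arnosti2022}
N.~Arnosti. A continuum model of stable matching with finite capacities. arXiv:2205.12881, 2022.

\bibitem[Ashlagi et~al.(2017)]{akl2017}
I.~Ashlagi, Y.~Kanoria, and J.~D. Leshno. Unbalanced random matching markets: The stark effect of competition. \emph{Journal of Political Economy}, 125(1), 2017.

\bibitem[Ashlagi et~al.(2023)]{abz2023}
I.~Ashlagi, M.~Braverman, and G.~Zhao. Welfare distribution in two-sided random matching markets. arXiv:2302.08599, 2023.

\bibitem[Austin(2020)]{austin2020}
T.~Austin. Multi-variate correlation and mixtures of product measures. \emph{Kybernetika}, 56(3), 2020.

\bibitem[Azevedo and Leshno(2016)]{al2016}
E.~M. Azevedo and J.~D. Leshno. A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy}, 124(5), 2016.

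\bibitem[Cuckler and Kahn(2009)]{ck2009}
B.~Cuckler and J.~Kahn. Entropy bounds for perfect matchings and Hamiltonian cycles. \emph{Combinatorica}, 29(3), 2009.

\bibitem[Dagsvik(2000)]{dagsvik2000}
J.~K. Dagsvik. Aggregation in matching markets. \emph{International Economic Review}, 41(1), 2000.

\bibitem[Eldan(2020)]{eldan2020}
R.~Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probability Theory and Related Fields}, 176, 2020.

\bibitem[Gale and Shapley(1962)]{gale1962college}
D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1), 1962.

\bibitem[Holroyd et~al.(2020)]{hmp2020}
A.~E. Holroyd, J.~B. Martin, and Y.~Peres. Stable matchings in high dimensions via the Poisson-weighted infinite tree. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 56(2), 2020.

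\bibitem[Kanoria et~al.(2021)]{kmq2021}
Y.~Kanoria, S.~Min, and P.~Qian. In which matching markets does the short side enjoy an advantage? In \emph{SODA}, 2021.

\bibitem[Karlin et~al.(2018)]{kow2018}
A.~R. Karlin, S.~Oveis Gharan, and R.~Weber. A simply exponential upper bound on the maximum number of stable matchings. In \emph{STOC}, 2018.

\bibitem[Kawarabayashi et~al.(2026)]{kwy2026}
K.~Kawarabayashi, H.~Wada, and M.~Yoneda. A sub-$3^n$ upper bound on the number of stable matchings. arXiv:2611.06604, 2026.

\bibitem[Knuth(1976)]{knuth1976}
D.~E. Knuth. \emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}. Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem[Kruzhkov(1970)]{kruzhkov1970}
S.~N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Mathematics of the USSR-Sbornik}, 10(2), 1970.

\bibitem[Lee(2016)]{lee2016}
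S.~Lee. Incentive compatibility of large centralized matching markets. \emph{Review of Economic Studies}, 84(1), 2016.

\bibitem[Menzel(2015)]{menzel2015}
K.~Menzel. Large matching markets as two-sided demand systems. \emph{Econometrica}, 83(3), 2015.

\bibitem[Montanari(2008)]{montanari2008}
A.~Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications}, 19(4), 2008.

\bibitem[P\k{e}ski(2017)]{peski2017}
M.~P\k{e}ski. Large roommate problem with non-transferable random utility. \emph{Journal of Economic Theory}, 168, 2017.

\bibitem[Pittel(1989)]{pittel1989}
B.~Pittel. The average number of stable matchings. \emph{SIAM Journal on Discrete Mathematics}, 2(4), 1989.

\bibitem[Pittel(1992)]{pittel1992}
B.~Pittel. On likely solutions of a stable marriage problem. \emph{Annals of Applied Probability}, 2(2), 1992.

\bibitem[Radhakrishnan(1997)]{radhakrishnan1997}
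J.~Radhakrishnan. An entropy proof of Bregman's theorem. \emph{Journal of Combinatorial Theory, Series A}, 77(1), 1997.

\bibitem[Raghavendra and Tan(2012)]{rt2012}
P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.

\bibitem[Schwartz and Song(2021)]{ss2021}
J.~Schwartz and K.~Song. The law of large numbers for large stable matchings. arXiv:2101.00399, 2021.

\bibitem[Wang(2026)]{wang2026}
B.~Wang. Random matching markets with correlated preferences. arXiv:2603.24526, 2026.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:thick}}\label{app:thick}

Fix $\theta>0$ and a set $\nu$ of disjoint pairs, and condition on the draws of the pairs in $\nu$. Write $t_v$ for the resulting value of $v$. Call $e\in\nu$ \emph{ordinary} if it is acceptable and $F_e(X_e)\ge\theta$.

Take two ordinary pairs $uv$ and $u'v'$ whose women $v,v'$ lie in the same group, labelled so that $t_v\le t_{v'}$. The pair $uv'$ blocks them with probability $F_{uv'}(t_u,t_{v'})\ge F_{uv'}(t_u,t_v)\ge\theta'$. These events are independent for different choices of the two pairs.

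Suppose a group has $m\ge1$ ordinary pairs. The probability that some $s$ of them contain no blocking pair is at most $2^me^{-\theta's(s-1)/2}$. This is at most $e^{-m}$ when $s\ge1+2\sqrt{m/\theta'}$. So the largest such subset has expected size at most $1+2\sqrt{m/\theta'}+me^{-m}\le4\sqrt{m/\theta'}$. Summing over the $k=o(\theta'N)$ groups and using the Cauchy--Schwarz inequality gives
\[
\E Z_\nu\le4\sqrt{kN/\theta'}+N\max_{e\in\cP}\Pp(e\text{ is acceptable and }F_e(X_e)<\theta).
\]
The first term is $o(N)$. Letting $\theta\to0$ and using (i) completes the proof. \qed

\section{Proof of Corollary~\ref{cor:contig}}\label{app:contig}

The sequence is thick. Condition (ii) of Proposition~\ref{prop:thick} holds with one group and $\theta'=\theta/C^2$. For (i), $F_e(X_e)<\theta$ forces one of the two values below $\sqrt{C\theta}$, which has probability at most $2C\sqrt{C\theta}$. Note also that $nm_{ij}\in[1/C,C]$. Implicit constants below may depend on $C$.

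Let $k=\lceil\log n\rceil$. Consider the weight vectors $(nm_{ij}/\bar a_i)_i$, where $j$ is a woman and $\bar{\mathbf a}$ is an average of $k$ columns of $n\mathbf M$, with repetitions allowed. Together they have $e^{o(n)}$ upper level sets. Apply Theorem~\ref{thm:exp} to these sets, to their analogues for women, and to each whole side, letting $\eps\to0$ slowly. We work on the resulting event, whose probability tends to one. All estimates are uniform over $\cS_\alpha$.

Integrating over levels gives $\sum_iw_i\Lambda_i=\sum_iw_i+o(n)$ for each of the weight vectors $\mathbf w$. Also, \eqref{eq:explaw} implies
\begin{equation}\label{eq:small}
\text{any $o(n)$ agents have total exposure $o(n)$.}
\end{equation}

\emph{Step 1: most values are small.} Write $\bar x=\|\mathbf x\|_1$ and $\bar y=\|\mathbf y\|_1$. A man who is not single has exposure at most $C\bar y$. So at least $ne^{-C\bar y}-o(n)$ men are single. The numbers of single men and women differ by $o(n)$, and each single woman contributes $1$ to $\bar y$. Hence $\bar y\ge ne^{-C\bar y}-o(n)$, which forces $\bar y\to\infty$. Likewise $\bar x\to\infty$. Since $\bar x\bar y\le n+C\sum_i\Lambda_i=O(n)$, both $\bar x$ and $\bar y$ are $o(n)$.

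Thus there is $\theta\to0$ such that only $o(n)$ agents have values above $\theta$. These include all single agents. By \eqref{eq:small}, the terms $H_i(t_i)$ and the pairs outside $\mu$ that contain such an agent contribute $o(n)$ to $\sum_i\Lambda_i$. By contiguity, these pairs also contribute $o(n)$ to $\sum_{ij}nm_{ij}x_iy_j$. Pairs in $\mu$ contribute at most $C\bar x=o(n)$ to the latter sum. All other pairs have $F_{ij}=(1+o(1))nm_{ij}x_iy_j$.

Put $\mathbf a=n\mathbf M\mathbf y/\bar y$ and $\mathbf b=n\mathbf M^\top\mathbf x/\bar x$. Both vectors have mean one and entries in $[1/C,C]$. We have shown that
\begin{equation}\label{eq:linear}
\sum_i\big|\bar yx_i-\Lambda_i/a_i\big|=o(n),
\end{equation}
and symmetrically for women.

\emph{Step 2: opportunities are nearly equal.} The vector $\mathbf a$ is a convex combination of columns of $n\mathbf M$. Sampling $k$ columns shows that some $\bar{\mathbf a}$ has $\|\mathbf a-\bar{\mathbf a}\|_1\le Cn/\sqrt k=o(n)$. Our choice of weights and \eqref{eq:small} now give $\sum_im_{ij}\Lambda_i/a_i=\sum_im_{ij}/a_i+o(1)$, uniformly in $j$. Let $\zeta=\bar x\bar y/n$. By \eqref{eq:linear} and symmetry,
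\[
\zeta b_j=\sum_i\frac{m_{ij}}{a_i}+o(1),\qquad\zeta a_i=\sum_j\frac{m_{ij}}{b_j}+o(1).
\]
Let $r^*$ and $\bar r$ be the maximum and the mean of the numbers $1/a_i$. Since $m_{ij}\ge1/(Cn)$, the first equation gives
\[
\zeta\max_jb_j\le r^*-(r^*-\bar r)/C+o(1).
\]
The second, at an index with $1/a_i=r^*$, gives $\zeta\max_jb_j\ge r^*-o(1)$. So $r^*-\bar r=o(1)$. As $\mathbf a$ is bounded and has mean one, $\sum_i|a_i-1|=o(n)$.

By \eqref{eq:small} and \eqref{eq:linear}, $\sum_i|\bar yx_i-\Lambda_i|=o(n)$. Both claims now follow from \eqref{eq:explaw} applied to the set of men. \qed

\end{document}
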